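\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Global Rigidity of Minimal Cycles\\ and Stresses of Simplicial Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for $d\geq 3$, the graph of a minimal $(d-1)$-cycle over any abelian group is generically globally rigid in $\R^d$ if and only if it is $K_{d+1}$, or it is $(d+1)$-connected and, when $d=3$, non-planar. This covers the whole range of Fogelsanger's rigidity theorem. Cruickshank, Jackson and Tanigawa obtained the case of $\Z_2$. We deduce the result from a characterisation for a larger class of graphs, which includes those of doubly Cohen--Macaulay complexes. For $d\geq 4$ we also prove a non-generic version, stated in terms of stresses: every simplicial $d$-polytope without missing facets is determined up to affine equivalence by its space of stresses. This completes the proof of a conjecture of Kalai, which was open for $d=4$.
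\end{abstract}

\section{Introduction}

Cauchy's theorem of 1813 says that a convex polyhedron is determined by its faces and the way they are joined. Convexity cannot simply be discarded, since Connelly \cite{C77} found a triangulated sphere in $\R^3$ which flexes. For the purpose of ruling out flexes, however, it can be exchanged for genericity. Gluck \cite{G} did this for spheres, and Fogelsanger \cite{F} for all closed surfaces. Fogelsanger's theorem is really a statement about homology. It applies to every minimal cycle of dimension at least two, whatever the group of coefficients.

It is harder to decide whether the edge lengths of such a complex determine it outright, and not just locally. Cruickshank, Jackson and Tanigawa \cite{CJT} settled this for triangulated manifolds and, more generally, for minimal cycles over $\Z_2$. In this paper we settle it for all of Fogelsanger's complexes. We also show that the statement about stresses which lies behind the answer remains true for convex polytopes in arbitrarily special position.

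To state the results we need some terminology. A \emph{framework} $(G,p)$ in $\R^d$ consists of a graph $G=(V,E)$ and a \emph{realisation} $p:V\to\R^d$. Two realisations are \emph{equivalent} if they give each edge the same length, and \emph{congruent} if they give each pair of vertices the same distance. The framework is \emph{globally rigid} if every realisation equivalent to $p$ is congruent to $p$, and \emph{rigid} if this holds for those sufficiently close to $p$. It is \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. For generic frameworks both properties depend only on $G$ and $d$ \cite{G,C,GHT}, so we may speak of rigid and globally rigid graphs. A graph with $|V|\geq d$ which is rigid in $\R^d$ satisfies
\begin{equation}\label{eq:count}
|E|\geq d|V|-\binom{d+1}{2}.
\end{equation}

\begin{theorem}[Hendrickson \cite{H}]\label{thm:hend}
If $G$ has at least $d+2$ vertices and is globally rigid in $\R^d$, then $G$ is $(d+1)$-connected and $G-e$ is rigid in $\R^d$ for every edge $e$.
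\end{theorem}

Let $z$ be a simplicial $k$-chain with coefficients in an abelian group. A \emph{restriction} of $z$ is a chain obtained by replacing some of its coefficients by zero. A non-zero cycle $z$ is \emph{minimal} if $0$ and $z$ are the only restrictions of $z$ which are cycles. The \emph{graph} $G(z)$ consists of the vertices and edges of the simplices with non-zero coefficient.

\begin{theorem}[Fogelsanger \cite{F}]\label{thm:fog}
For $d\geq3$, the graph of a minimal $(d-1)$-cycle over any abelian group is rigid in $\R^d$.
\end{theorem}

Our first result is the global counterpart of this theorem.

\begin{theorem}\label{thm:main}
Let $d\geq 3$ and let $G$ be the graph of a minimal $(d-1)$-cycle over any abelian group. Then $G$ is globally rigid in $\R^d$ if and only if $G=K_{d+1}$, or $G$ is $(d+1)$-connected and, when $d=3$, non-planar.
\end{theorem}

The case of $\Z_2$, which includes connected triangulated manifolds, is \cite[Theorems 1.3 and 1.4]{CJT}. Other groups give new graphs. For example, attach a disc to a circle by a map of degree three, triangulate the resulting space and take the barycentric subdivision. This complex supports a minimal $2$-cycle over $\Z_3$, but the triangles of its graph support no non-zero cycle over $\Z_2$ or $\Z$.

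Theorem \ref{thm:main} is a special case of a more general result. Define a \emph{$d$-seed} to be the join of $K_{d-3}$ with the graph of a minimal $2$-cycle over some abelian group. Say that a graph is \emph{$d$-percolating} if it can be made complete by repeatedly choosing a subgraph which is a $d$-seed and adding all missing edges between its vertices. Different steps may use different groups.

\begin{theorem}\label{thm:perc}
Let $d\geq 3$ and let $G$ be a $d$-percolating graph with at least $d+2$ vertices. Then $G$ is globally rigid in $\R^d$ if and only if it is $(d+1)$-connected and is not the join of $K_{d-3}$ with a plane triangulation.
\end{theorem}

We will see that graphs of minimal $(d-1)$-cycles are $d$-percolating, and that the class is closed under adding edges and under gluing along $d$ or more vertices. Thus Theorem \ref{thm:perc} contains the result on $M$-connected complexes in \cite[Theorem 8.1]{CJT} and the theorem of Jord\'an and Tanigawa \cite{JT} on braced triangulations. Since $K_{d+2}-e$ is a $d$-seed, it also contains, for $d\geq3$, the recent characterisation of globally rigid $K_{d+2}$-weakly saturated graphs by Dubin and Peled \cite[Corollary 3.2]{DP}.

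The proof in \cite{CJT} cuts a cycle into pieces by Fogelsanger's method, and must then reassemble pieces which need not be $(d+1)$-connected. We avoid this by choosing a counterexample with as many edges as possible. A lemma of Tanigawa \cite{T} and Jord\'an and Vill\'anyi \cite{JV}, which also underlies \cite{V}, then forces every rigid induced proper subgraph to be complete. This reduces the problem to $d=3$, where it gives a clique complex whose second homology vanishes when any vertex is deleted. That property allows us to contract any edge. We finish with the vertex splitting theorem for global rigidity, which was recently proved by Cruickshank \cite{Cr}.

Section \ref{sec:pre} collects the results on rigidity that we need, and Section \ref{sec:cycles} those on cycles. Theorems \ref{thm:main} and \ref{thm:perc} are proved in Section \ref{sec:proof}. Section \ref{sec:stress} treats non-generic frameworks and depends only on Section \ref{sec:pre}. Section \ref{sec:app} gives further applications and discusses the limits of our results.

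\subsubsection*{Non-generic frameworks and stresses of polytopes}

A \emph{stress} of $(G,p)$ is a vector $\omega\in\R^E$ such that $\sum_{w:vw\in E}\omega_{vw}(p(v)-p(w))=0$ for each vertex $v$. Say that $(G,p)$ is \emph{determined by its stresses} if every realisation $q$ which has all the stresses of $p$ is an affine image of $p$. For generic frameworks on at least $d+2$ vertices this is equivalent to global rigidity \cite{GHT}. In this form, and for $d\geq4$, the theorem of \cite{CJT} on manifolds holds under an explicit local condition in place of genericity.

\begin{theorem}\label{thm:gp}
Let $G$ be $(d+1)$-connected and let $p$ be a realisation in $\R^d$ in which any $d+1$ points are affinely independent. If each vertex together with its neighbours induces an infinitesimally rigid framework, then $(G,p)$ is determined by its stresses.
\end{theorem}

For convex polytopes no assumption on the position is needed. A \emph{missing facet} of a simplicial $d$-polytope is a set of $d$ vertices which is not a face, but all of whose proper subsets are faces.

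\begin{theorem}\label{thm:kalai}
Let $d\geq4$ and let $P$ be a simplicial $d$-polytope with no missing facets. Then the framework formed by the vertices and edges of $P$ is determined by its stresses.
\end{theorem}

This was conjectured by Kalai, see \cite[Conjecture 1.1]{MNZ}. It was proved for generic $P$ in \cite[Theorem 1.7]{CJT}, for polytopes with no missing faces of dimension at least $d-2$ by Novik and Zheng \cite{NZ}, and for $d\geq5$ by Murai, Novik and Zheng \cite{MNZ}, who used the $g$-theorem and left $d=4$ open. Our proof is elementary and treats all $d\geq4$ together.

\subsubsection*{Notation}

Graphs are finite and simple. For $C\subseteq V$, let $G[C]$ be the induced subgraph, let $N[C]$ consist of $C$ and all its neighbours, and let $N(C)=N[C]\sm C$. We call $C$ \emph{connected} if $G[C]$ is non-empty and connected. A \emph{separator} is a set $S$ such that $G-S$ is disconnected, and a \emph{$k$-separator} or \emph{$k$-clique} is one of size $k$. The simple graph obtained by contracting an edge $uv$ is $G/uv$. The \emph{clique complex} $X(G)$ has the cliques of $G$ as its faces.

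\section{Preliminary results on rigidity}\label{sec:pre}

The \emph{strain} of a map $m:V\to\R^d$ on an edge $vw$ of $(G,p)$ is $\langle p(v)-p(w),m(v)-m(w)\rangle$. By linear algebra, a vector in $\R^E$ is the strain of some $m$ if and only if it is orthogonal to every stress. An \emph{infinitesimal motion} is a map with zero strain on every edge. It is \emph{trivial} if it is induced by an \emph{infinitesimal isometry} $x\mapsto Tx+t$ with $T$ skew-symmetric, and $(G,p)$ is \emph{infinitesimally rigid} if all its infinitesimal motions are trivial. For generic frameworks this is equivalent to rigidity.

Call $U\subseteq V$ \emph{solid} if $p(U)$ affinely spans $\R^d$ and $(G[U],p|_U)$ is infinitesimally rigid. The following facts are standard.
\begin{itemize}
\item[(R1)] An infinitesimal isometry which vanishes on a set of affine dimension at least $d-1$ is zero.
\item[(R2)] A clique whose image affinely spans $\R^d$ is solid. The union of two solid sets is solid if the image of their intersection affinely spans $\R^d$.
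\item[(R3)] If $U$ is solid and $v\in U$, then the directions of the edges from $v$ to $U$ span $\R^d$. Conversely, if $U$ is solid and the edges from $v\notin U$ to $U$ have this property, then $U+v$ is solid.
\item[(R4)] The union of two graphs which are globally rigid in $\R^d$ and share at least $d+1$ vertices is globally rigid in $\R^d$.
\item[(R5)] A graph is rigid in $\R^d$ if and only if its join with $K_1$ is rigid in $\R^{d+1}$ \cite{W83}. The same holds for global rigidity \cite{CW}.
\end{itemize}

We say that $f:V\to\R$ is \emph{affine on $U$} if it agrees on $U$ with $\alpha\circ p$ for some affine map $\alpha:\R^d\to\R$, and \emph{affine} if this holds with $U=V$. A vector in $\R^V$ orthogonal to all affine functions is an \emph{affine dependence}. The \emph{stress matrix} of a stress $\omega$ is the Laplacian of $G$ weighted by $\omega$. The stress matrices are exactly the symmetric matrices which vanish at the non-edges of $G$ and annihilate all affine functions. Let $K(G,p)$ be the intersection of their kernels. A realisation $q$ has all the stresses of $p$ exactly when its coordinate functions lie in $K(G,p)$. So $(G,p)$ is determined by its stresses if and only if every function in $K(G,p)$ is affine.

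\begin{theorem}[\cite{C,GHT}]\label{thm:ght}
For a generic framework $(G,p)$ in $\R^d$ with at least $d+2$ vertices, the following are equivalent: $G$ is globally rigid; some stress matrix has only affine functions in its kernel; $(G,p)$ is determined by its stresses.
\end{theorem}

The next lemma follows from \cite[Theorem 4.11]{T}. The argument we give is that of \cite{JV}.

\begin{lemma}\label{lem:path}
Suppose that $G[U]$ is rigid in $\R^d$, and that non-adjacent vertices $a,b\in U$ are joined by a path with no interior vertex in $U$. If $G+ab$ is globally rigid in $\R^d$, then so is $G$.
\end{lemma}
\begin{proof}
Fix a generic realisation $p$ of $G[U]$. Up to congruence it has finitely many equivalent realisations. So there is an $\varepsilon>0$ such that none of them changes the distance from $a$ to $b$ by a non-zero amount less than $\varepsilon$. Extend $p$ to a generic realisation of $G$, placing the interior vertices of the path sufficiently close to $p(a)$. By the triangle inequality, any equivalent realisation $q$ of $G$ changes the distance from $a$ to $b$ by less than $\varepsilon$, and hence preserves it. As $G+ab$ is globally rigid, $q$ is congruent to $p$.
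\end{proof}

\begin{theorem}[Cruickshank \cite{Cr}]\label{thm:split}
Let $uv$ be an edge of $G$ whose ends have degree at least $d+1$ and have at least $d-1$ common neighbours. If $G/uv$ is globally rigid in $\R^d$, then so is $G$.
\end{theorem}

Since this theorem is recent, we include a proof. Like the second proof in \cite{Cr}, it deforms a realisation together with its stress matrix.

\begin{proof}
Let $H=G/uv$ and call the contracted vertex $v$. If $|V(H)|\leq d+1$ then $G=K_{d+2}$. Otherwise $v$ has degree at least $d+1$ in $H$. Choose a set $Y$ of $d-1$ common neighbours of $u$ and $v$. The degree conditions let us partition $N_H(v)\sm Y$ into non-empty sets $A\subseteq N_G(u)$ and $B\subseteq N_G(v)$. After deleting edges we may assume that $N_G(u)=A\cup Y\cup\{v\}$ and $N_G(v)=B\cup Y\cup\{u\}$. By \cite[Theorem 1.2]{CJT2}, it now suffices to find an infinitesimally rigid realisation of $G$ in which $u$ and $v$ coincide.

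Translate a generic realisation $p$ of $H$ so that $p(v)=0$, and let $\Omega$ be a stress matrix with only affine functions in its kernel. Let $\nu\neq0$ be orthogonal to $p(Y)$, and put $\Phi(\Omega,p)=\sum_{w\in A}\Omega_{vw}\langle\nu,p(w)\rangle$. Choose $a\in A$, $b\in B$ and an affine dependence $c$ with support $Y\cup\{v,a,b\}$. Then $c=\Omega y$ for some $y$ with $y_v=0$. Let $\delta$ be the indicator vector of $v$, let $M=I+ty\delta^T$, and put
\[
\Omega_t=M^T\Omega M=\Omega+t(\delta c^T+c\delta^T)+t^2(y^Tc)\delta\delta^T .
\]
This matrix vanishes at the non-edges of $H$. It annihilates the coordinate functions of $p$, which $M$ fixes, and also $\lambda=\mathbf 1-ty$, since $M\lambda=\mathbf 1$. Let $D=\operatorname{diag}(\lambda)$. For small $t$, the matrix $\Omega'=D\Omega_tD$ is therefore a stress matrix of the infinitesimally rigid realisation $p'(w)=p(w)/\lambda_w$. Moreover $\Phi(\Omega',p')=\Phi(\Omega,p)+tc_a\langle\nu,p(a)\rangle$, so we can choose $t$ to make this non-zero.

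Put $p'(u)=0$ and let $m$ be an infinitesimal motion of $(G,p')$. The edges to $Y$ give $m(u)-m(v)=s\nu$ for some $s\in\R$. On $(H,p')$, the strain of $m$ is $s\langle\nu,p'(w)\rangle$ on $vw$ for $w\in A$, and is zero on the other edges. Orthogonality to the stress gives $s\Phi(\Omega',p')=0$, so $s=0$. Hence $m$ comes from an infinitesimal motion of $(H,p')$ and is trivial.
\end{proof}

\section{Minimal cycles}\label{sec:cycles}

\subsection{Definitions and elementary properties}

Every cycle is a sum of minimal cycles with disjoint supports. For a chain $z$ and a vertex set $Q$, let $z|_Q$ be the restriction of $z$ to the simplices contained in $Q$. For a vertex $v$, write $z=v*z_v+z'$, where $v*$ denotes coning and $z_v,z'$ avoid $v$. Then
\begin{equation}\label{eq:link}
\partial z=z_v-v*\partial z_v+\partial z'.
\end{equation}
It follows that a chain of dimension at least two is a cycle if and only if each \emph{link} $z_v$ is a cycle.

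By Theorem \ref{thm:fog} and (R5), every $d$-seed is rigid in $\R^d$. Adding edges inside a rigid subgraph does not change the infinitesimal motions of a generic realisation, so every $d$-percolating graph is rigid in $\R^d$.

We use three familiar properties of $4$-connected plane triangulations: every triangle bounds a face, every neighbourhood induces a cycle of length at least four, and no vertex is adjacent to all the others. Call a graph \emph{exceptional} if it is the join of $K_{d-3}$ with such a triangulation. An exceptional graph has no $(d+1)$-clique and satisfies \eqref{eq:count} with equality.

\subsection{Closed graphs}

A graph is \emph{$d$-closed} if the vertex set of each of its $d$-seeds is a clique. Thus $G$ is $d$-percolating if and only if every $d$-closed graph on $V(G)$ which contains $G$ is complete.

\begin{lemma}\label{lem:closed}
Let $G$ be $d$-closed, where $d\geq3$.
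\begin{itemize}
\item[(a)] Every $d$-clique lies in a unique maximal clique.
\item[(b)] If $z$ is a $(d-1)$-cycle in $X(G)$ and $Q$ is a maximal clique, then $z|_Q$ is a cycle.
\item[(c)] The vertex set of every minimal $(d-1)$-cycle in $X(G)$ is a clique.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If two maximal cliques share $d$ vertices, then $G$ has an induced $K_{d+2}-e$. This is a $d$-seed, because $K_5-e$ is the graph of a triangular bipyramid, and we have a contradiction.

(b) We use induction on $d$. For $d=3$, write $z$ as a sum of minimal cycles with disjoint supports. Each of these lies in a maximal clique, so by (a) either all or none of its triangles lie in $Q$. Hence $z|_Q$ is a sum of cycles.

For $d\geq4$, let $v\in Q$. The graph $G[N(v)]$ is $(d-1)$-closed and has $Q-v$ as a maximal clique. By induction, $(z|_Q)_v=z_v|_{Q-v}$ is a cycle. Thus all links of $z|_Q$ are cycles, and so $z|_Q$ is a cycle.

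(c) Apply (b) to a maximal clique containing one of the simplices, and use minimality.
\end{proof}

\begin{corollary}\label{cor:perc}
Let $d\geq3$. The graph of a minimal $(d-1)$-cycle is $d$-percolating. So is the union of two $d$-percolating graphs which share at least $d$ vertices.
\end{corollary}
\begin{proof}
Apply parts (c) and (a) of Lemma \ref{lem:closed}, respectively, to a $d$-closed supergraph.
\end{proof}

The next lemma lets us cut along cliques. The device of enlarging a maximal clique is also used in \cite[Lemma 3.3]{DP}.

\begin{lemma}\label{lem:cut}
Let $G=G_1\cup G_2$, where $G_1,G_2$ are induced subgraphs and $S=V(G_1)\cap V(G_2)$ is a clique of size at least $d+1$. If $G$ is $d$-percolating, then so is $G_1$.
\end{lemma}
\begin{proof}
Let $H$ be a $d$-closed graph on $V(G_1)$ containing $G_1$, and let $Q\supseteq S$ be a maximal clique of $H$. Form $H'$ from $H$ by adding a complete graph on $R=Q\cup V(G_2)$. Then $G\subseteq H'$ and $H$ is an induced subgraph of $H'$. It suffices to show that $H'$ is $d$-closed, since then $H'$ and $H$ are complete.

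Consider a $d$-seed in $H'$, the join of a $(d-3)$-clique $Y$ with $G(z)$. We may assume that it has a vertex outside $H$, and we show that it lies in $R$. A vertex outside $H$ has all its neighbours in $R$, so we are done if $Y$ contains such a vertex. We may therefore assume that $Y\subseteq Q$ and $z|_R\neq0$.

Put $z_1=z-z|_R$. The triangles of $z_1$ lie in $H$ but not in $Q$. The $1$-cycle $\partial z_1=-\partial(z|_R)$ is supported on the clique $Q\sm Y$, so there is a $2$-chain $b$ on $Q\sm Y$ such that $z_1+b$ is a cycle. This cycle lies in the subgraph of $H$ induced by the common neighbours of $Y$, which is $3$-closed and has $Q\sm Y$ as a maximal clique. By Lemma \ref{lem:closed}(b), $b=(z_1+b)|_{Q\sm Y}$ is a cycle. Hence $z_1$ is a cycle, and $z_1=0$ by the minimality of $z$.
\end{proof}

\subsection{Contractions and small separators}

In this subsection homology is taken over a fixed field. A graph $G$ is \emph{critical} if $H_2(X(G))\neq0$ and $H_2(X(G[U]))=0$ for every proper subset $U$ of $V(G)$. We use the following observation twice. If a complex $X$ has $H_2(X)\neq0$ and $H_2(X-w)=0$ for every vertex $w$, then $X$ contains a minimal $2$-cycle through all its vertices. Indeed, some minimal $2$-cycle is not a boundary, and such a cycle cannot avoid a vertex.

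The first lemma rests on the fact that the edges of a clique complex satisfy the link condition of \cite{DEGN}.

\begin{lemma}\label{lem:contract}
If $G$ is critical and $uv\in E(G)$, then $G/uv$ has a spanning $3$-seed.
\end{lemma}
\begin{proof}
Call the contracted vertex $u$. For a complex $J$, write $u*J=\{\sigma,\sigma\cup\{u\}:\sigma\in J\}$. This is a cone whether or not $u$ is a vertex of $J$. Put
\[
X=X(G),\qquad L=X(G[N(v)]),\qquad X'=(X-v)\cup(u*L),\qquad B=u*(v*L).
\]
Then $X'$ is a spanning subcomplex of $X(G/uv)$. We have $X\cup B=X'\cup B$ and $X'\cap B=u*L$. Also $X\cap B=v*L$, since every vertex of $B$ lies in $N[v]$ and $X$ is a clique complex.

As $B$ and both intersections are cones, the Mayer--Vietoris sequence gives $H_2(X')\cong H_2(X\cup B)\cong H_2(X)\neq0$. For $w\notin\{u,v\}$, the same argument in $G-w$ gives $H_2(X'-w)\cong H_2(X-w)=0$. Finally, $H_2(X'-u)=H_2(X-u-v)=0$. The observation now applies to $X'$.
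\end{proof}

\begin{lemma}\label{lem:foursep}
Let $G=G_1\cup G_2$ be critical and $4$-connected, where $G_1,G_2$ are induced proper subgraphs and $S=V(G_1)\cap V(G_2)$ has size four. Form $G_i^+$ from $G_i$ by adding a new vertex $w$ adjacent to all of $S$. Then $S$ induces a $4$-cycle, and each $G_i^+$ is $4$-connected and has a spanning $3$-seed.
\end{lemma}
\begin{proof}
Write $X,X_i,X_i^+,X_S$ for the clique complexes of $G,G_i,G_i^+,G[S]$. Since $H_2(X_i)=0$, the Mayer--Vietoris sequence identifies $H_2(X)$ with the kernel of $H_1(X_S)\to H_1(X_1)\oplus H_1(X_2)$. In particular $H_1(X_S)\neq0$, which forces $G[S]$ to be a $4$-cycle. Thus $H_1(X_S)$ is one-dimensional, and the $4$-cycle bounds in both $X_1$ and $X_2$.

By symmetry we need only consider $G_1^+$. Since $X_1^+=X_1\cup(w*X_S)$, we have $H_2(X_1^+)\neq0$. Also $H_2(X_1^+-w)=H_2(X_1)=0$. For $t\in V(G_1)$, the group $H_2(X_1^+-t)$ is isomorphic to the kernel of $H_1(X_S-t)\to H_1(X_1-t)$. This is zero when $t\in S$. If it were non-zero for some $t\notin S$, the $4$-cycle would bound in both $X_1-t$ and $X_2$. This would give $H_2(X-t)\neq0$, a contradiction. By the observation, $G_1^+$ has a spanning $3$-seed.

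Suppose that $T$ is a separator of $G_1^+$ with $|T|\leq3$. As $G$ is $4$-connected, every component of $G_1^+-T$ meets the wheel on $S+w$. So $T$ separates this wheel, and consists of $w$ and two opposite vertices of $S$. But the other two vertices of $S$ are joined through any component of $G_1-S$, again because $G$ is $4$-connected. This is a contradiction.
\end{proof}

\section{Global rigidity of minimal cycles}\label{sec:proof}

Necessity in Theorem \ref{thm:perc} follows from Theorem \ref{thm:hend}, since the join of $K_{d-3}$ with a plane triangulation satisfies \eqref{eq:count} with equality. To prove sufficiency, suppose that $G=(V,E)$ is $d$-percolating, $(d+1)$-connected and not exceptional, but is not globally rigid in $\R^d$. Choose such a counterexample with $d$ minimum, then with $|V|$ minimum, and then with $|E|$ maximum.

\subsection{Reduction to dimension three}

Clearly $G$ is not complete. For each non-edge $e$, the graph $G+e$ is $d$-percolating and $(d+1)$-connected, and it has too many edges to be exceptional because $G$ is rigid. Hence
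\begin{equation}\label{eq:max}
\text{$G+e$ is globally rigid for every non-edge $e$.}
\end{equation}

\begin{claim}\label{clm:clique}
If $U\subsetneq V$ and $G[U]$ is rigid in $\R^d$, then $U$ is a clique.
\end{claim}
\begin{proof}
Let $C$ be the vertex set of a component of $G-U$ and put $S=N(C)\subseteq U$. Any two vertices of $S$ are joined by a path through $C$, so $S$ is a clique by \eqref{eq:max} and Lemma \ref{lem:path}. Suppose that $S\neq U$. Then $S$ is a separator, so $|S|\geq d+1$. The graphs $G_1=G[C\cup S]$ and $G_2=G-C$ are smaller than $G$ and have at least $d+2$ vertices. They are $(d+1)$-connected because $S$ is a clique, $d$-percolating by Lemma \ref{lem:cut}, and not exceptional because they contain $K_{d+1}$. So both are globally rigid. By (R4) so is $G$, a contradiction.
\end{proof}

\begin{claim}\label{clm:critical}
We have $d=3$, and $G$ has a spanning $3$-seed and is critical over some field.
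\end{claim}
\begin{proof}
As $G$ is $d$-percolating and not complete, it has a $d$-seed whose vertex set is not a clique. By Claim \ref{clm:clique} this seed is spanning. Hence $G$ is the join of $K_{d-3}$ with a graph $H$ which has a spanning $3$-seed $G(z)$. The graph $H$ is $3$-percolating and $4$-connected, and is not a plane triangulation. If $d>3$, then $H$ is globally rigid in $\R^3$ by the choice of $d$, and (R5) gives a contradiction. So $d=3$.

Let $U\subsetneq V$. By Theorem \ref{thm:fog} and Claim \ref{clm:clique}, each minimal $2$-cycle in $X(G[U])$ has a clique as its vertex set, and is therefore a boundary. So $H_2(X(G[U]))=0$ for every coefficient group.

Every triangle of $G$ lies in a unique maximal clique. Otherwise $G$ has an induced $K_5-e$, which is rigid. Claim \ref{clm:clique} then gives $G=K_5-e$, which is not $4$-connected.

Suppose that $z=\partial b$ in $X(G)$. Write $b=\sum_Q b|_Q$, where $Q$ ranges over the maximal cliques. The cycles $\partial(b|_Q)$ have disjoint supports, so they are restrictions of $z$. By minimality $z$ is one of them, and so $G$ is complete, a contradiction. Thus $H_2(X(G))\neq0$ over the coefficient group of $z$. By the universal coefficient theorem, the same holds over some field of prime order.
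\end{proof}

\subsection{Global rigidity in dimension three}

A planar graph which is rigid in $\R^3$ is a triangulation, so $G$ is non-planar. Being $4$-connected and not complete, it has at least six vertices.

\begin{claim}\label{clm:planar}
If the ends of an edge $uv$ have at least two common neighbours and do not lie together in a $4$-separator, then $G/uv$ is a $4$-connected plane triangulation.
\end{claim}
\begin{proof}
The graph $G/uv$ is $4$-connected by hypothesis and $3$-percolating by Lemma \ref{lem:contract}. It is not globally rigid, by Theorem \ref{thm:split}. The claim follows from the minimality of $|V|$.
\end{proof}

\begin{claim}\label{clm:wheel}
If $N(a)$ induces a cycle and $b\in N(a)$, then $\{a,b\}$ lies in a $4$-separator.
\end{claim}
\begin{proof}
Suppose not, and let the cycle be $bb_1\cdots b_kb$. By Claim \ref{clm:planar},
\[
G/ab=(G-a)+\{bb_2,\dots,bb_{k-1}\}
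\]
is a $4$-connected plane triangulation. Each triangle $bb_ib_{i+1}$ bounds a face. Deleting $bb_2,\dots,bb_{k-1}$ merges these faces into a face of $G-a$ incident with all of $N(a)$. Placing $a$ in this face shows that $G$ is planar, a contradiction.
\end{proof}

\begin{claim}\label{clm:five}
$G$ has no $4$-separator.
\end{claim}
\begin{proof}
Let $S$ be a $4$-separator, and write $G=G_1\cup G_2$ as in Lemma \ref{lem:foursep}. Since $S$ induces a $4$-cycle, Claim \ref{clm:clique} shows that $G_i$ is not rigid. Hence $G_i^+-e$ is not rigid when $e$ is incident with the new vertex, and $G_i^+$ is not globally rigid by Theorem \ref{thm:hend}.

Suppose that each $G_i$ has at least two vertices outside $S$. Then both graphs $G_i^+$ are smaller than $G$, so they are plane triangulations by Lemma \ref{lem:foursep} and the minimality of $|V|$. Each $G_i$ therefore has a plane embedding in which $G[S]$ bounds a face, and $G$ is planar. This contradiction shows that every $4$-separator is the neighbourhood of a vertex of degree four. Conversely, as $|V|\geq6$, every such neighbourhood is a separator, and so induces a $4$-cycle.

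Let $w$ have degree four, with neighbours $a_1,a_2,a_3,a_4$ in cyclic order. By Claim \ref{clm:wheel}, $w$ and $a_1$ have a common neighbour of degree four, which must be $a_2$ or $a_4$. Similarly $a_1$ or $a_3$ has degree four. By symmetry we may assume that $a_1$ and $a_2$ have degree four.

Then $N(a_1)$ induces a cycle $a_4wa_2xa_4$ for some $x\notin N[w]$, and hence $N(a_2)=\{a_1,w,a_3,x\}$. The set $\{w,a_1,a_2\}$ has only the three neighbours $a_3,a_4,x$, so $|V|=6$. Since $a_1a_3$, $a_2a_4$ and $wx$ are non-edges, $G$ is a subgraph of the octahedron. This contradicts non-planarity.
\end{proof}

We can now finish the proof of Theorem \ref{thm:perc}. Let $uv$ be an edge of the spanning seed. It lies in at least two triangles, so by Claims \ref{clm:planar} and \ref{clm:five} the graph $G/uv$ is a $4$-connected plane triangulation. Choose a vertex $a$ of $G/uv$ which is neither equal nor adjacent to the contracted vertex. The neighbourhood of $a$ induces the same graph in $G$ as in $G/uv$, namely a cycle. Claims \ref{clm:wheel} and \ref{clm:five} now contradict each other. \qed

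\paragraph{Proof of Theorem \ref{thm:main}.}
The graph $G$ is $d$-percolating by Corollary \ref{cor:perc}. It has at least $d+1$ vertices, and is complete if it has exactly $d+1$. Otherwise Theorem \ref{thm:perc} applies. For $d=3$, the rigid graph $G$ is planar if and only if it is a plane triangulation. For $d\geq4$, an exceptional graph has a vertex which lies in every $d$-clique. By \eqref{eq:link} its clique complex contains no non-zero $(d-1)$-cycle, so $G$ is not exceptional. \qed

\section{Stresses of non-generic frameworks}\label{sec:stress}

Theorems \ref{thm:gp} and \ref{thm:kalai} both follow from the next result. Its proof combines three older ideas. Vertex stars are glued together as in Kalai \cite{K}. A maximal connected set is used as in a standard proof that chordal graphs have simplicial vertices. A vertex is deleted and its neighbourhood completed as in Tanigawa \cite{T}.

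\begin{theorem}\label{thm:local}
Let $(G,p)$ be a connected framework in $\R^d$ such that:
\begin{itemize}
\item[(i)] $N[v]$ is solid for every vertex $v$;
\item[(ii)] for every separator $S$, either $p(S)$ affinely spans $\R^d$, or $S=p^{-1}(\Pi)$ for a hyperplane $\Pi$ and $p(S-s)$ affinely spans $\Pi$ for every $s\in S$.
\end{itemize}
Then $(G,p)$ is determined by its stresses.
\end{theorem}

\begin{proof}
Condition (ii) implies that, for every separator $S$, every $s\in S$ and every $w\notin S$,
\begin{equation}\label{eq:sep}
\text{$p(S-s)$ has affine dimension at least $d-1$, and $p(S+w)$ affinely spans $\R^d$.}
\end{equation}
If $uv$ is an edge, then (R3), applied to $u\in N[v]$, shows that $p(N[u]\cap N[v])$ affinely spans $\R^d$. So by (R2),
\begin{equation}\label{eq:solid}
\text{$N[C]$ is solid for every connected set $C$.}
\end{equation}

Suppose that some $f\in K(G,p)$ is not affine. Let $A$ be the set of vertices $v$ such that $f$ is affine on $N[v]$, and let $W=V\sm A$. Let $\mathcal C$ consist of the vertex sets of the components of $G[A]$. The closed neighbourhoods of adjacent vertices meet in a set whose image affinely spans $\R^d$. So for each $C\in\mathcal C$ there is a single affine map $\alpha_C$ with $f=\alpha_C\circ p$ on $N[C]$. In particular $N[C]\neq V$. Thus $W\neq\emptyset$, and each $N(C)$ is a separator contained in $W$. We will obtain a contradiction by finding $u\in W$ such that $f$ is affine on $N[u]$.

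Form $G^*$ from $G$ by making $N[C]$ a clique for each $C\in\mathcal C$. We write $N^*$ for neighbourhoods in $G^*$ and keep $N$ for those in $G$.

\begin{claim}\label{clm:kernel}
$f\in K(G^*,p)$.
\end{claim}
\begin{proof}
Let $e$ be a new edge, with its ends in $N[C]$. By \eqref{eq:solid} there is a stress $\omega^e$ supported on $G[N[C]]+e$ with value $1$ on $e$. Its stress matrix annihilates $f$, because $f$ is affine on $N[C]$. Every stress of $(G^*,p)$ is the sum of a stress of $(G,p)$ and a linear combination of the $\omega^e$.
\end{proof}

Let $u\in W$. Consider the vector with value $f(w)-f(u)$ on each edge $uw$ of $G^*$, and value zero on all other edges. By Claim \ref{clm:kernel} it is orthogonal to every stress of $(G^*,p)$. Hence there is a map $m:V\to\R^d$ which is an infinitesimal motion of $G^*-u$ and satisfies
\begin{equation}\label{eq:strain}
\langle p(w)-p(u),m(w)-m(u)\rangle=f(w)-f(u)\qquad\text{for all }w\in N^*(u).
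\end{equation}
For each $C\in\mathcal C$ with $u\in N(C)$, define $m_C$ on $N[C]$ by $m_C(u)=m(u)+\nabla\alpha_C$ and $m_C(w)=m(w)$ for $w\neq u$. By \eqref{eq:strain}, $m_C$ is an infinitesimal motion of the complete graph on $N[C]$. Therefore
\begin{equation}\label{eq:mC}
\text{$m_C$ is induced by an infinitesimal isometry.}
\end{equation}

\begin{claim}\label{clm:choice}
We can choose $u\in W$ so that $m$ agrees with an infinitesimal isometry on $W-u$.
\end{claim}
\begin{proof}
Suppose first that every vertex of $W$ is adjacent in $G^*$ to all other vertices. If $A=\emptyset$ then $G$ is complete, so $cc^T$ is a stress matrix for every affine dependence $c$. This gives $c^Tf=0$ for all such $c$, so $f$ is affine, a contradiction. Hence there is some $C\in\mathcal C$. Each $v\in C$ has $N^*[v]=N[C]$, so $N(C)=W$. By \eqref{eq:mC}, any $u\in W$ will do.

Otherwise we can choose a maximal set $B$ which is connected in $G^*$ and satisfies $W\not\subseteq N^*[B]$. Put $S=N^*(B)$ and $D=W\sm N^*[B]$. Then $S$ separates $B$ from $D$ in $G^*$, and hence in $G$. For each $s\in S$, maximality gives $W\subseteq N^*[B+s]$. So every vertex of $S$ is adjacent in $G^*$ to every vertex of $D$.

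Let $B'$ be the union of $B$ and all $C\in\mathcal C$ such that $N[C]$ meets $B$. Then $B'$ is connected in $G$ and $N[B']=N^*[B]$. So $N^*[B]$ is solid by \eqref{eq:solid}. Choose any $u\in D$. By \eqref{eq:sep} and (R3), we can add the vertices of $D-u$ one at a time to deduce that $N^*[B]\cup(D-u)$ is solid in $(G^*,p)$. This set contains $W-u$ and avoids $u$, which proves the claim.
\end{proof}

Subtracting an infinitesimal isometry does not affect strains, so we may assume that $m=0$ on $W-u$. Define
\[
\alpha(x)=f(u)-\langle x-p(u),m(u)\rangle.
\]
By \eqref{eq:strain}, $f=\alpha\circ p$ on $N[u]\cap W$. Every other neighbour of $u$ lies in some $C\in\mathcal C$ with $u\in N(C)$. For such a $C$, the map $m_C$ vanishes on $N(C)-u$. By \eqref{eq:sep}, \eqref{eq:mC} and (R1) it vanishes identically, so $\nabla\alpha_C=-m(u)$. As $\alpha_C(p(u))=f(u)$, we get $\alpha_C=\alpha$. Hence $f=\alpha\circ p$ on all of $N[u]$, which contradicts $u\in W$.
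\end{proof}

\paragraph{Proof of Theorem \ref{thm:gp}.}
Every closed neighbourhood and every separator has at least $d+1$ vertices, so its image affinely spans $\R^d$. Apply Theorem \ref{thm:local}. \qed

\paragraph{Proof of Theorem \ref{thm:kalai}.}
Let $(G,p)$ be the framework of $P$. We check the hypotheses of Theorem \ref{thm:local}. The vertex figure at a vertex $v$ is a simplicial polytope of dimension $d-1\geq3$. Its framework is infinitesimally rigid by the theorem of Dehn and Whiteley \cite{W84}. The star of $v$ is a cone which projects from $p(v)$ onto this framework, so it is infinitesimally rigid in $\R^d$ by Whiteley's coning theorem \cite{W83}. This gives (i).

For (ii), let $S$ be a separator with $p(S)$ contained in a hyperplane $\Pi$. Let $V^+$ and $V^-$ be the sets of vertices strictly on the two sides of $\Pi$. Recall that a vertex which does not maximise a linear function over $P$ has a neighbour with a larger value, and that the vertices which do maximise it form a connected set. So if $V^+\neq\emptyset$, then $V^+$ is connected and every vertex on $\Pi$ has a neighbour in $V^+$. The same holds for $V^-$.

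Since $G-S$ is disconnected, it follows that $V^+$ and $V^-$ are both non-empty, that no edge joins them, and that $S=p^{-1}(\Pi)$. Each proper face of $P$ is a simplex, so it lies on one closed side of $\Pi$. Hence $Q=P\cap\Pi$ is a $(d-1)$-polytope with vertex set $S$, and all its proper faces are faces of $P$. In particular $Q$ is simplicial. If $p(S-s)$ does not span $\Pi$, then $Q$ is a pyramid with apex $s$. Its base is a simplex, so $Q$ is a simplex and $S$ is a missing facet of $P$. This is excluded, so (ii) holds. \qed

\section{Applications and open problems}\label{sec:app}

\subsection{Other families of complexes and graphs}

\begin{corollary}\label{cor:union}
Let $d\geq3$ and let $z_1,\dots,z_k$ be minimal $(d-1)$-cycles, possibly over different groups. Suppose that each $G(z_i)$ with $i>1$ shares at least $d$ vertices with the union of the earlier graphs. Then the conclusion of Theorem \ref{thm:main} holds for every graph which has $\bigcup_iG(z_i)$ as a spanning subgraph.
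\end{corollary}
\begin{proof}
Such a graph is $d$-percolating by Corollary \ref{cor:perc}, and its clique complex contains a non-zero $(d-1)$-cycle. So the proof of Theorem \ref{thm:main} applies.
\end{proof}

Nevo \cite[Theorem 3.4]{N} showed that a $(d-1)$-dimensional doubly Cohen--Macaulay complex over a field is a union of minimal cycles, each sharing a facet with the union of the earlier ones. Corollary \ref{cor:union} therefore characterises global rigidity for the graphs of these complexes.

Theorems \ref{thm:gp} and \ref{thm:ght}, together with (R5), give a criterion which does not mention complexes at all.

\begin{corollary}
Let $d\geq2$. If $G$ is $(d+1)$-connected and $G[N(v)]$ is rigid in $\R^{d-1}$ for every vertex $v$, then $G$ is globally rigid in $\R^d$.
\end{corollary}

\subsection{Equality in the lower bound theorem}

The next result extends the description of the extremal graphs in \cite[Theorem 1.5]{CJT} to all coefficient groups.

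\begin{corollary}
Let $d\geq3$ and let $G$ be the graph of a minimal $(d-1)$-cycle $z$. Equality holds in \eqref{eq:count} if and only if $G$ can be built from copies of $K_{d+1}$ and, when $d=3$, plane triangulations, by repeatedly gluing two graphs along a $d$-clique.
\end{corollary}
\begin{proof}
The difference between the two sides of \eqref{eq:count} is additive under such gluings, which gives sufficiency. For necessity we use induction on $|V|$, and we may assume that $G\neq K_{d+1}$. If $G$ is $(d+1)$-connected, then it is a plane triangulation and $d=3$, by Theorems \ref{thm:hend} and \ref{thm:main}.

Otherwise the rigid graph $G$ has a $d$-separator $S$. Let $z_1$ be the restriction of $z$ to the simplices meeting one component of $G-S$. Then $\partial z_1$ is a non-zero cycle on $S$, so $\partial z_1=\partial(\gamma S)$ for some coefficient $\gamma\neq0$, and $S$ is a clique. The cycles $z'=z_1-\gamma S$ and $z''=z-z'$ are non-zero. Any restriction of either which omits the simplex $S$ is a restriction of $z$ other than $z$. It follows that both cycles contain $S$ and are minimal. Thus $G$ is obtained by gluing $G(z')$ and $G(z'')$ along $S$. Both satisfy \eqref{eq:count} by Theorem \ref{thm:fog}, so both do so with equality, and induction applies.
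\end{proof}

\subsection{The limits of the results}

Minimality cannot be dropped from Theorem \ref{thm:main}, even if both of Hendrickson's conditions are assumed. A ring of six copies of $K_5$, joined along disjoint edges, is the graph of a $2$-cycle. It satisfies both conditions but is not globally rigid in $\R^3$ \cite{JKT}. Our results do not characterise global rigidity for arbitrary graphs.

In Theorem \ref{thm:kalai} one cannot conclude that the framework is globally rigid, nor that a single stress determines it as in Theorem \ref{thm:ght}. To see this, form a simplicial $4$-polytope $P$ by erecting a shallow pyramid on each of the $24$ octahedral facets of the $24$-cell. The graph of the $24$-cell has no $4$-clique, so every $4$-clique of $P$ is a facet and Theorem \ref{thm:kalai} applies. Reflecting an apex in its base shows that the framework is not globally rigid.

Now let $\Omega$ be any stress matrix of $P$. The apexes are pairwise non-adjacent, and $\Omega$ has a zero diagonal entry at each of them because its neighbours lie in a hyperplane which misses it. So $\Omega$ maps the $24$-dimensional space of functions supported on the apexes into the $19$-dimensional space of affine dependences of the original vertices. Its kernel therefore contains non-affine functions.

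\subsection{Higher stresses}

Novik and Zheng conjectured an extension of Theorem \ref{thm:kalai}, see \cite[Conjecture 1.2]{MNZ}. It states that, for $2\leq i\leq d/2$, a simplicial $d$-polytope with no missing faces of dimension at least $d-i+1$ is determined up to affine equivalence by its affine $i$-stresses. This is proved in \cite{MNZ} for $d>2i$, and Theorem \ref{thm:kalai} gives the case $d=2i=4$. We have not been able to settle the cases $d=2i\geq6$. The obstacle to our method is the lack of an analogue of \eqref{eq:solid} for higher stresses.

\end{document}
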